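\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{First-order rigidity of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a property of infinite-type surfaces can be expressed by a first-order sentence about the mapping class group exactly when it is definable in second-order arithmetic. Thus one group-theoretic sentence recognizes any explicitly given surface, while the assertion that every surface is determined by the theory of its mapping class group is independent of ZFC. All elementary embeddings between big mapping class groups are induced by homeomorphisms. For the Loch Ness monster, the Cantor tree and many other surfaces, we prove that one sentence characterizes the mapping class group among all uncountable Polish groups.
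\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, a \emph{surface} is a connected, orientable, second countable $2$--manifold with empty boundary. It has \emph{infinite type} when its fundamental group is not finitely generated. We write $\Map(S)$ for the group of isotopy classes of all homeomorphisms of $S$, orientation-reversing ones included, and $\PMap(S)$ for the kernel of its action on the ends. In infinite type, these `big' mapping class groups are uncountable Polish groups. A \emph{sentence} is a statement about a group that is built from finitely many equations, using logical connectives and quantifiers over group elements. Two groups are \emph{elementarily equivalent} if they satisfy the same sentences, and an embedding is \emph{elementary} if it preserves all first-order properties of finite tuples.

Ivanov's approach to rigidity \cite{Iv97} is to recognize Dehn twists algebraically and then pass to the curve complex. Bavard, Dowdall and Rafi \cite{BDR} carried this out in infinite type. They proved that every isomorphism between finite-index subgroups of big mapping class groups comes from a homeomorphism. We ask whether isomorphism can be weakened to elementary equivalence, and whether the second group needs to be a mapping class group at all.

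Elementary equivalence is in general far coarser than isomorphism; it does not distinguish nonabelian free groups \cite{Sela,KM}. Nevertheless, first-order rigidity is known for many higher-rank arithmetic groups \cite{AvLM} and for homeomorphism groups of compact manifolds \cite{KKN}. For homeomorphism groups of noncompact manifolds, Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal \cite{HKNR} showed that it depends on the axioms of set theory. The arguments for homeomorphism groups need elements of arbitrarily small support, which mapping class groups lack. The argument of \cite{BDR} asks whether certain conjugacy classes are countable and certain subgroups cyclic, and these are not first-order conditions.

Every infinite-type surface can be assembled from pairs of pants and handles along a tree, and so can be described by a subset of $\N$, which we call a \emph{code} (Definition~\ref{def:skeleton}). A homeomorphism-invariant class of infinite-type surfaces is \emph{definable} if its set of codes is defined by a formula of second-order arithmetic, that is, a parameter-free formula in $+$, $\times$ and $\in$ with quantifiers over numbers and over sets of numbers. A surface is \emph{definable} if its homeomorphism class is. This is a very weak requirement: every surface with a computable code is definable. Our first result identifies exactly what the first-order theory of $\Map(S)$ knows about $S$.

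\begin{theorem}
\label{thm:main}
For every definable class $\K$ there is a sentence $\varphi_\K$ with the following property. If $S$ is any infinite-type surface and $G$ is a finite-index subgroup of $\Map(S)$ or $\PMap(S)$, then $G$ satisfies $\varphi_\K$ if and only if $S\in\K$. Conversely, for every sentence $\varphi$, the class of infinite-type surfaces $S$ such that $\Map(S)$ satisfies $\varphi$ is definable.
\end{theorem}

For example, a single sentence says that the end space is countable, and another says that it is self-similar. By contrast, the curve graph of a finite-type surface has an $\omega$--stable theory \cite{DKN}, so it does not interpret arithmetic at all. The theorem and its proof have the following consequences.

\begin{corollary}
\label{cor:main}
For $i=1,2$, let $S_i$ be an infinite-type surface and $G_i$ a finite-index subgroup of $\Map(S_i)$ or $\PMap(S_i)$.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
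\item\label{cor-sentence} If $S_1$ is definable, there is a sentence, depending only on $S_1$, that holds in $G_2$ exactly when $S_2$ is homeomorphic to $S_1$.
\item\label{cor-embedding} Every elementary embedding $G_1\to G_2$ is conjugation by a homeomorphism $S_1\to S_2$.
\item\label{cor-undecidable} The theory of $G_1$ is undecidable. Indeed, it computes true second-order arithmetic.
\item\label{cor-independent} Under the axiom of constructibility $V=L$, elementary equivalence of $G_1$ and $G_2$ implies that $S_1$ and $S_2$ are homeomorphic. After adding a Cohen real, there are non-homeomorphic infinite-type surfaces with elementarily equivalent mapping class groups. Hence, if ZFC is consistent, this implication is independent of it.
\end{enumerate}
\end{corollary}

Isomorphisms are elementary, so (\ref{cor-embedding}) contains \cite[Theorem~1.1]{BDR}. It does not extend to arbitrary embeddings, by examples of Aramayona, Leininger and McLeay \cite{ALM}. Part (\ref{cor-independent}) is the counterpart of \cite{HKNR} for mapping class groups. We deduce it from Theorem~\ref{thm:main} by arguments of Ajtai \cite{Ajtai}.

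There are two ingredients in Theorem~\ref{thm:main}. The first is that multicurves can be used to count, and thereby to enumerate the pieces of a decomposition of $S$ (\S\ref{sec:arithmetic}). This is in the spirit of work of McKenzie \cite{McKenzie} and Shelah \cite{Shelah} on infinite symmetric groups. The second is a first-order characterization of twists (\S\ref{sec:twists}). Its last step is adapted from \cite[\S4]{BDR}. The new point is that every nontrivial mapping class has four conjugates whose common centralizer fixes a prescribed curve. This replaces the counting of conjugacy classes.

Our final theorem removes the assumption that the second group is a mapping class group. Call $S$ \emph{displaceable} if for every finite set $X$ of curves there is $g\in\Map(S)$ such that each curve of $g(X)$ is distinct and disjoint from each curve of $X$. In the language of Mann and Rafi \cite{MR}, this holds when $S$ has no nondisplaceable subsurface of finite type.

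\begin{theorem}
\label{thm:polish}
There is a sentence $\Theta$ such that an uncountable Polish group satisfies $\Theta$ if and only if it is isomorphic, as a topological group, to $\Map(S)$ for some displaceable infinite-type surface $S$.
\end{theorem}

\begin{corollary}
\label{cor:polish}
Let $S$ be a definable displaceable surface, such as the Loch Ness monster, the ladder, the flute, the Cantor tree or the blooming Cantor tree. There is a sentence whose only uncountable Polish model, up to topological isomorphism, is $\Map(S)$.
\end{corollary}

Uncountability must be assumed, by the L\"owenheim--Skolem theorem. We do not know whether displaceability is needed in Corollary~\ref{cor:polish}. The strategy of axiomatizing a group through a copy of arithmetic inside it is known for finitely generated groups \cite{Khelif}, and finite axiomatizability among profinite groups is studied in \cite{NST}. In our setting the main task is to show that a Polish topology forces the interpreted sets to include \emph{all} sets (Lemma~\ref{lem:full}). That $\Map(S)$ itself has only one Polish group topology was proved, for all surfaces, by Ghaswala, Iyer, Lyman and Vlamis \cite{GILV}.

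\section{Preliminaries}
\label{sec:prelims}

Let $S$ be an infinite-type surface. A \emph{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk. Curves $a$ and $b$ \emph{cross} if their intersection number $i(a,b)$ is positive, and are \emph{disjoint} otherwise; in particular, a curve is disjoint from itself. We regard the curve complex $\CC(S)$ as the set of curves with the relation of disjointness.

For us a \emph{multicurve} is a possibly empty or infinite set of pairwise disjoint curves, only finitely many of which cross any given curve. Equivalently, it has a locally finite realization. We write $D_c$ for the Dehn twist about $c$. A \emph{multitwist along} a multicurve $X$ is a product $\prod_{c\in X}D_c^{e_c}$ with all $e_c\neq0$.

\begin{theorem}[{\cite[Theorem~1.3]{BDR}, \cite{HMV1,HMV2}}]
\label{thm:complex}
Every isomorphism between curve complexes of infinite-type surfaces is induced by a homeomorphism, which is unique up to isotopy.
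\end{theorem}

Thus $\Map(S)=\Aut(\CC(S))$. The usual topology of this group is that of pointwise convergence on curves; see \cite{AV}.

As in \cite{BDR}, an element $f\in\Map(S)$ has \emph{finite support} if it fixes all curves outside some finite-type subsurface, and $\partial f$ is the set of $f$--periodic curves that are disjoint from all $f$--periodic curves. Note that $\partial(gfg^{-1})=g(\partial f)$.

\begin{lemma}[{\cite[Lemmas~2.3 and 2.6]{BDR}}]
\label{lem:support}
If $f\neq1$ has finite support, then $f$ preserves orientation and $\partial f$ is finite and nonempty.
\end{lemma}

We also need some classical facts, each of which reduces to a finite-type subsurface.

\begin{lemma}
\label{lem:standard}
Let $X$ be a multicurve and let $a,b,c$ be curves.
\begin{enumerate}
\item\label{st-link} Suppose $a,b\notin X$ are disjoint from $X$, where $a=b$ is allowed. They lie in the same component of $S\setminus X$ if and only if some curve disjoint from $X$ crosses both.
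\item\label{st-twist} We have $gD_cg^{-1}=D_{g(c)}^{\pm1}$, with sign $+$ exactly when $g$ preserves orientation, and
\[\big|\,i(D_c^n(a),b)-|n|\,i(a,c)\,i(c,b)\,\big|\le i(a,b).\]
\item\label{st-multi} A multitwist along $X$ fixes the curves disjoint from $X$ and has no other periodic curves.
\item\label{st-pA} Suppose $a$ and $c$ cross, $Y$ is the interior of the subsurface they fill, and $e\ge3$. Then $x=D_a^{\pm e}D_c^{-e}$ and $D_c^exD_c^{-e}$ restrict to pseudo-Anosov elements of $\Map(Y)$, and any element of $\Map(Y)$ commuting with both has finite order.
\item\label{st-DT} If $X$ is a pants decomposition, then a curve is determined by its intersection numbers with the curves that cross at most one member of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{st-link}), (\ref{st-twist}) and (\ref{st-multi}), see \cite[Lemma~3.1]{BDR}, \cite[Chapter~3]{FM} and \cite[Lemma~4.2]{Iv92}. In (\ref{st-pA}), Thurston's representation \cite[Theorem~14.1]{FM} sends $x$ to a matrix of trace $2\pm e^2i(a,c)^2$, which is hyperbolic, and sends $D_c^e$ to a parabolic. So the two elements are pseudo-Anosov and have no nontrivial common power. The claim follows because the centralizer of a pseudo-Anosov element is virtually cyclic \cite[Chapter~8]{Iv92}. In (\ref{st-DT}), the given numbers determine the Dehn--Thurston coordinates; see \cite[Expos\'e~6]{FLP} and \cite[\S1.2]{PH}.
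\end{proof}

\begin{definition}
\label{def:skeleton}
A \emph{skeleton} of $S$ is a multicurve $M$ of separating curves such that every separating curve not in $M$ crosses a member of $M$. A \emph{blueprint} is an infinite tree with vertices of degree at most three, in which some of the leaves are marked. A \emph{code} is a subset of $\N$ that records, in a fixed computable way, the edges and marks of a blueprint with vertex set $\N$.
\end{definition}

A blueprint describes an infinite-type surface. Take a one-holed torus for each marked leaf and a pair of pants for each other vertex, glue them as the edges prescribe, and turn the unused boundary circles into punctures.

\begin{lemma}
\label{lem:skeleton}
The surface $S$ has a skeleton. The dual graph of any skeleton, with its one-holed tori marked, is a blueprint for $S$.
\end{lemma}
\begin{proof}
Exhaust $S$ by finite-type subsurfaces whose boundary curves are all separating. These curves cut $S$ into finite-type pieces. Adding a maximal family of disjoint separating curves in each piece gives a skeleton.

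The dual graph of a skeleton $M$ is a tree, so a curve that separates a component of $S\setminus M$ also separates $S$. Hence no component has a nonperipheral separating curve, and each is a pair of pants or a one-holed torus.
\end{proof}

Every curve lies in a finite union of these pieces. There it is described by finite data, from which equality and disjointness can be decided. So one formula of arithmetic produces from any code a copy of the corresponding curve complex with vertex set $\N$. By Theorem~\ref{thm:complex}, second-order arithmetic can then express that two codes describe homeomorphic surfaces.

When we say that a relation in a structure attached to $S$ is \emph{definable}, with or without parameters, we always mean by a first-order formula that does not depend on $S$. We use freely that second-order arithmetic can represent finite sequences and finite sets by numbers and relations on $\N$ by subsets of $\N$, and that it can define the cardinality and the increasing enumeration of a set.

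\section{Arithmetic in curve complexes}
\label{sec:arithmetic}

Let $\CC^*(S)$ be the two-sorted structure consisting of the curves and multicurves of $S$, with the relations of disjointness and membership. In this section we define arithmetic on a skeleton inside $\CC^*(S)$. Every subset of a multicurve is a multicurve, so first-order formulas can then quantify over all sets of numbers.

Say that a multicurve $X$ \emph{separates $a$ from $b$} if the curves $a,b\notin X$ are disjoint from $X$ and lie in different components of $S\setminus X$. This is definable by Lemma~\ref{lem:standard}(\ref{st-link}).

\begin{lemma}
\label{lem:definable}
The property of being a skeleton is definable in $\CC^*(S)$. So are, for a skeleton $M$, the relation that two members of $M$ are adjacent edges of its blueprint and the property that a member of $M$ ends at a marked leaf.
\end{lemma}
\begin{proof}
We claim that a curve $c$ is nonseparating if and only if there are a curve $c'$ disjoint from $c$ and two curves that are separated by $\{c,c'\}$ but by neither $c$ nor $c'$ alone. The condition forces the dual graph of $\{c,c'\}$ to be a cycle of length two, so it implies that $c$ is nonseparating. Conversely, as $S$ has infinite type, a nonseparating curve belongs to a bounding pair with curves on both sides. Thus separating curves, and hence skeleta, are definable.

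Two distinct members of $M$ are adjacent exactly when no third member separates them. A member $m$ ends at a marked leaf exactly when some curve, disjoint from $M$ and not in $M$, is separated by $m$ from all other members of $M$.
\end{proof}

We now build a convenient skeleton. Start with any skeleton, and with a ray in its blueprint that begins at an unmarked vertex. The pairs of pants along the ray form a plane with an infinite discrete family of holes. Each hole is a puncture or is filled in by a subsurface of $S$. Enclose the holes in pairs by a locally finite family of disjoint curves $h_0,h_1,\dotsc$, and call the subsurface $B_n$ enclosed by $h_n$ a \emph{bead}. The complement of the beads is again a plane with holes. Exhaust it by nested curves $\sigma_1,\sigma_2,\dotsc$, where $\sigma_n$ surrounds exactly $B_0,\dotsc,B_n$. Replacing the curves along the ray by
\[A=\{h_n\mid n\ge0\}\qquad\text{and}\qquad\Sigma=\{\sigma_n\mid n\ge1\}\]
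gives a new skeleton $M$.

Each $v\in M\setminus\Sigma$ lies in a closed bead $B_n$, and there is a unique reduced edge path $h_n=v_0,v_1,\dotsc,v_d=v$ in the blueprint. Call $d$ the \emph{depth} of $v$ and, if $d\ge1$, call $v_{d-1}$ its \emph{parent}. At most two curves share a parent. Choose $L\subset M$ containing exactly one curve from each such pair. In the next two lemmas, definability is from the parameters $M,A,\Sigma,L,h_0$.

\begin{lemma}
\label{lem:arithmetic}
Under the identification of $h_n$ with $n$, addition and multiplication on $A$ are definable.
\end{lemma}
\begin{proof}
For $m\ne n$, we have $m<n$ if and only if $h_m=h_0$ or some member of $\Sigma$ separates $h_n$ from both $h_0$ and $h_m$. So the order is definable, and so is finiteness of subsets of $A$.

Let $E,E'\subset A$ be finite with $E\cap E'=\emptyset$. We claim that $|E|=|E'|$ if and only if there are a multicurve $X$ and a curve $h\in A$ for which
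\[\{(x,y)\in E\times E'\mid\text{some member of $X$ separates both $x$ and $y$ from $h$}\}\]
is a bijection. This condition is clearly sufficient. Conversely, if $|E|=|E'|$, join the beads of $E$ to those of $E'$ in pairs by disjoint arcs in the complement of the beads. Let $X$ consist of the curves surrounding the joined pairs, and take $h\notin E\cup E'$.

Applying the claim to $E\setminus E'$ and $E'\setminus E$ defines equality of cardinalities for all finite subsets of $A$. Now $m+n=k$ if and only if $m\le k$ and the intervals $[0,n)$ and $[m,k)$ have equal cardinality. Next, $m$ divides $n$ if and only if $n$ lies in every subset of $A$ that contains $0$ and is closed under adding $m$. Finally, multiplication is defined through the identities $n^2+n=\operatorname{lcm}(n,n+1)$ and $(m+n)^2=m^2+2mn+n^2$.
\end{proof}

The beads converge to one end, whereas $M$ may accumulate on many. The next lemma carries the arithmetic to the rest of $M$.

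\begin{lemma}
\label{lem:depth}
The depth function $M\setminus\Sigma\to A$ is definable.
\end{lemma}
\begin{proof}
Let $v\in M\setminus\Sigma$. The bead containing $v$ is definable from $v$, because $v$ lies in $B_n$ exactly when $v=h_n$ or $h_n$ separates $v$ from $h_{n+1}$. The set $\{v_0,\dotsc,v_d\}$ consists of $h_n$, $v$, and the members of $M$ separating them. It is therefore definable from $v$, as is the parent function on it.

For a finite set $E\subset A$, we claim that $|E|=d$ implies the following condition whenever $h_n\notin E$: there are a multicurve $X$ and a curve $h\in A$ such that
\[
\{(v_j,x)\mid\text{some $m\in X$ crosses $v_{j-1}$, is disjoint from $v_j$, and separates $x$ from $h$}\},
\]
with $1\le j\le d$ and $x\in E$, is a bijection $\{v_1,\dotsc,v_d\}\to E$. The condition is first-order and obviously implies $|E|=d$. So the claim proves the lemma.

Write $E=\{x_1,\dotsc,x_d\}$ and choose $h\in A\setminus(E\cup\{h_n\})$. The curves $v_{j-1}$ and $v_j$ are two cuffs of a pair of pants. Let $z_j$ be its third cuff, which may be a puncture. These $d$ pairs of pants and the complement of the beads form an essential planar subsurface $Q$. Its holes are $v$, the $z_j$, and the members of $A\setminus\{h_n\}$.

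For $j=1,\dotsc,d$ in turn, join $z_j$ to $x_j$ by an arc in $Q$ that misses $v_j$ and the earlier arcs. This is possible because the earlier arcs join disjoint pairs of holes, and so do not disconnect the part of $Q$ outside $v_j$. Let $m_j$ be the curve surrounding $z_j$, $x_j$ and the $j$th arc. The curves $m_j$ are pairwise disjoint, $m_j$ is disjoint from $v_l$ for $l\ge j$, and $x_j$ is the only member of $E$ that $m_j$ separates from $h$. For $l<j$, the holes $z_j,x_j,v,h$ occupy all four possible positions relative to $m_j$ and $v_l$, so these two curves cross. Thus $X=\{m_1,\dotsc,m_d\}$ gives the bijection $v_j\mapsto x_j$.
\end{proof}

\begin{proposition}
\label{prop:frame}
There are formulas that, for every infinite-type surface $S$ and a suitable tuple of parameters in $\CC^*(S)$, define a skeleton $M$ and two operations on it with $(M,+,\times)\cong(\N,+,\times)$. The set of all tuples for which they do so is definable without parameters.
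\end{proposition}
\begin{proof}
Use the parameters above. A curve $v\in M\setminus\Sigma$ is determined by the index of its bead, its depth $d$, and the finite set $\{j\le d\mid v_j\in L\}$. These data are definable from $v$ by Lemma~\ref{lem:depth}. The curve $\sigma_n$ is determined by the least $k$ for which it separates $h_k$ from $h_0$. Representing these data by single numbers gives a definable injection $M\to A$. Its image is an infinite subset of $A$, whose increasing enumeration is definable. We obtain a definable bijection $M\to A$, along which we pull back the operations of Lemma~\ref{lem:arithmetic}.

For an arbitrary tuple, the condition that $M$ be a skeleton is first-order by Lemma~\ref{lem:definable}. The condition $(M,+,\times)\cong(\N,+,\times)$ is expressed by the second-order Peano axioms, in which induction quantifies over all subsets of $M$. This too is first-order in $\CC^*(S)$.
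\end{proof}

We call such a tuple of parameters a \emph{frame}.

\section{First-order characterization of twists}
\label{sec:twists}

In this section $S$ has infinite type, and $G\le\Map(S)$ is any subgroup that contains a multitwist along every multicurve. Finite-index subgroups of $\Map(S)$ and $\PMap(S)$ qualify, since they contain a power of every multitwist. Our aim is to interpret $\CC^*(S)$ in $G$. For each curve $c$, fix an element $T_c=D_c^e\in G$ with $e\ge3$. A mapping class commutes with $T_c$ if and only if it fixes $c$ and preserves orientation.

\begin{definition}
\label{def:F}
Let $\F_G$ be the set of $f\in G$ with the following property: every nontrivial $g\in G$ has four $G$--conjugates such that each element of $G$ commuting with all four also commutes with $f$.
\end{definition}

\begin{proposition}
\label{prop:F}
Every element of $\F_G$ has finite support, and $T_c\in\F_G$ for every curve $c$.
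\end{proposition}
\begin{proof}
Let $f\in\F_G$, and apply the definition with $g$ a nontrivial power of a Dehn twist. The four conjugates are powers of twists about four curves. For any curve $b$ disjoint from these, $f$ commutes with $T_b$ and so fixes $b$. Hence $f$ has finite support.

Now fix a curve $c$ and a nontrivial $g\in G$. We first show that some $G$--conjugate of $g$ moves $c$. Suppose instead that $g$ fixes every curve of the orbit $G\cdot c$, and let $y$ be any curve. Twisting $c$ many times about a curve that crosses both $c$ and $y$ gives some $b\in G\cdot c$ that crosses $y$. Then $g$ fixes $T_y^n(b)$ for all $n$. Letting $n\to\infty$ in Lemma~\ref{lem:standard}(\ref{st-twist}) shows that $i(g(y),v)=i(y,v)$ for every curve $v$. Hence $g(y)=y$ by Lemma~\ref{lem:standard}(\ref{st-link}). As $y$ was arbitrary, $g=1$, a contradiction.

We may thus assume that $a=g(c)\neq c$. Write $T=T_c=D_c^e$ and $g_j=T^jgT^{-j}$, and set
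\[x=g_0g_1^{-1}=(gTg^{-1})T^{-1}=D_a^{\pm e}D_c^{-e}.\]

Suppose first that $a$ and $c$ are disjoint. Choose a curve $b$ that crosses $a$ and is disjoint from $c$. Take as the four conjugates $g_0$, $g_1$ and their conjugates by $T_b$. An element $k$ commuting with these commutes with the multitwists $x$ and $T_bxT_b^{-1}$. It therefore preserves both $\{a,c\}$ and $\{T_b(a),c\}$. Since $T_b(a)\ne a$, it fixes $c$ and $a$. Since $kxk^{-1}\ne x^{-1}$, it preserves orientation. So $k$ commutes with $T$.

Suppose next that $a$ and $c$ cross. Let $k$ commute with $g_0,g_1,g_2,g_3$, and set $d=k(c)$. For $j=0,1,2$, both $T$ and $kTk^{-1}$ conjugate $g_j$ to $g_{j+1}$. Therefore
\[z=T^{-1}(kTk^{-1})=D_c^{-e}D_d^{\pm e}\]
commutes with $g_0,g_1,g_2$, and hence with $x$ and with $g_1g_2^{-1}=TxT^{-1}$. The subsurface $Y$ filled by $a$ and $c$ is the pseudo-Anosov component of $x$, so $z$ preserves it. By Lemma~\ref{lem:standard}(\ref{st-pA}), the restriction of $z$ to $Y$ has finite order. In particular, $a$ and $c$ are $z$--periodic.

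If $d$ crossed $c$, then $z$ would be pseudo-Anosov on the subsurface filled by $c$ and $d$, and $c$ would not be periodic. So $z$ is a product of twists about disjoint curves. As the periodic curve $a$ crosses $c$, Lemma~\ref{lem:standard}(\ref{st-multi}) shows that the total exponent of $D_c$ in $z$ is zero. This forces $kTk^{-1}=T$.
\end{proof}

It remains to isolate single curves. As in \cite[\S4]{BDR}, we do this by a maximality condition.

\begin{definition}
\label{def:M}
For $f\in G$, let $Z(f)$ be the set of elements of $\F_G$ that commute with $f$. Let $\M_G$ be the set of nontrivial $f\in\F_G$ for which $Z(f)$ is maximal among the sets $Z(f')$ with $1\ne f'\in G$. Let $\A_G$ be the set of $f\in\M_G$ for which $Z(f)\cap\M_G$ is maximal among the sets $Z(f')\cap\M_G$ with $f'\in\M_G$.
\end{definition}

\begin{lemma}
\label{lem:M}
Every $T_c$ lies in $\M_G$. Two elements $f,f'\in\M_G$ commute if and only if each curve of $\partial f$ is disjoint from each curve of $\partial f'$.
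\end{lemma}
\begin{proof}
Suppose that $f'\ne1$ and $Z(f')\supset Z(T_c)$. Then $f'$ commutes with $T_b$, and so fixes $b$, for every curve $b$ disjoint from $c$. Thus $f'$ has finite support, and the nonempty set $\partial f'$ is disjoint from all these curves. By Lemma~\ref{lem:standard}(\ref{st-link}), $\partial f'=\{c\}$. Every element of $Z(f')$ therefore fixes $c$, and it preserves orientation by Lemma~\ref{lem:support}. So $Z(f')=Z(T_c)$, which proves that $T_c\in\M_G$.

Now let $f\in\M_G$, and let $u\in G$ be a nontrivial power of $\prod_{c\in\partial f}D_c$. An element of $\F_G$ commutes with $u$ exactly when it preserves $\partial f$. Hence $Z(f)\subset Z(u)$, and maximality gives $Z(f)=Z(u)$. It follows that $f$ fixes every curve $b$ disjoint from $\partial f$, because $T_b\in Z(u)$. The same applies to any $f'\in\M_G$.

If $\partial f$ and $\partial f'$ are disjoint, then $f'$ fixes the curves of $\partial f$, so $f'\in Z(u)=Z(f)$. Conversely, if $f'$ commutes with $f$, then it permutes the finite set $\partial f$. These curves are then $f'$--periodic, and so they are disjoint from $\partial f'$.
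\end{proof}

\begin{proposition}
\label{prop:twists}
The set $\A_G$ consists of those $f\in\M_G$ for which $\partial f$ is a single curve. Two elements of $\A_G$ have the same curve if and only if they commute with the same elements of $\M_G$.
\end{proposition}
\begin{proof}
Let $f,f'\in\M_G$. By Lemma~\ref{lem:M}, the inclusion $Z(f)\cap\M_G\subset Z(f')\cap\M_G$ holds exactly when every curve disjoint from $\partial f$ is disjoint from $\partial f'$. By Lemma~\ref{lem:standard}(\ref{st-link}), this is equivalent to $\partial f'\subset\partial f$. Both claims follow, since $\partial T_c=\{c\}$ for every curve $c$.
\end{proof}

\begin{corollary}
\label{cor:interpret}
The structure $\CC^*(S)$, together with the action of $G$ on it, is interpretable in the group $G$ without parameters. The formulas depend on neither $S$ nor $G$.
\end{corollary}
\begin{proof}
Definitions~\ref{def:F} and \ref{def:M} are first-order. By Proposition~\ref{prop:twists}, curves are the classes of a definable equivalence relation on $\A_G$. Disjointness corresponds to commutation, and the action to conjugation.

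For $g\in G$, let $X(g)$ be the set of curves that are fixed by $g$ and disjoint from all curves fixed by $g$. These curves are pairwise disjoint. If $g$ is a multitwist along $X$, then $X(g)=X$ by Lemma~\ref{lem:standard}(\ref{st-link},\,\ref{st-multi}). So every multicurve has the form $X(g)$.

It remains to express that each curve crosses only finitely many members of $X(g)$. We claim that a set $X$ of pairwise disjoint curves is finite if and only if there are curves $a,b$ such that every curve disjoint from $a$ and $b$ is disjoint from $X$. If $X$ is finite, let $a$ and $b$ fill a finite-type subsurface containing it. Conversely, given $a$ and $b$, let $Y$ be an essential finite-type subsurface containing them. No member of $X$ crosses the boundary of $Y$ or a curve outside $Y$. So $X$ lies in the closed subsurface $Y$, and is finite.
\end{proof}

\section{Axioms for big mapping class groups}
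\label{sec:polish}

We next prove Theorem~\ref{thm:polish}. The first step extends second-order quantification from a skeleton to the set of all curves. This is where displaceability is used.

\begin{proposition}
\label{prop:relations}
There is a formula $\rho$ such that, for every displaceable infinite-type surface $S$, every ternary relation on $\CC(S)$ is defined by $\rho$ from some tuple of parameters in $\Map(S)$.
\end{proposition}
\begin{proof}
Choose a frame, and identify its skeleton $M$ with $\N$. Any relation on $\N$ of a given arity is then definable from one more parameter. Call a set of curves \emph{numbered} if it is definable from parameters, together with an injection into $\N$. It suffices to show that the set of all curves is numbered.

Extend $M$ to a pants decomposition $P$ by adding a curve in each one-holed torus. Each new curve is determined by the boundary of its torus, so $P$ is numbered.

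We now define intersection numbers, by storing a copy of every crossing pair in $S$. List the pairs of crossing curves as $(a_j,b_j)$, $j\in\N$. By displaceability, we may inductively choose a pair $(a_j',b_j')$ in the orbit of $(a_j,b_j)$ whose curves are distinct and disjoint from
\begin{itemize}
\item the curves of all earlier pairs $(a_l',b_l')$,
\item the members of $P$ that cross those pairs, and
\item the first $j$ members of $P$.
\end{itemize}
Then $\{a_j'\}_j$ and $\{b_j'\}_j$ are multicurves, and we take them as parameters. Each pair $(a_j',b_j')$ crosses some member of $P$, and each member of $P$ crosses at most one pair. So there is a function $\theta\colon P\to\N$ with $\theta(p)=i(a_j,b_j)$ whenever $p$ crosses the $j$th pair. Since $P$ is numbered, $\theta$ is definable from a parameter. For crossing curves $a$ and $b$, we now have $i(a,b)=n$ if and only if there are $g\in\Map(S)$ and $p\in P$ such that
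\[g(a)\in\{a_j'\}_j,\quad g(b)\in\{b_j'\}_j,\quad\text{$p$ crosses $g(a)$ or $g(b)$},\quad\theta(p)=n.\]
Thus the function $i$ is definable from parameters.

Next let $B$ be the set of curves crossing at most one member of $P$. The component of $S\setminus(P\setminus\{p\})$ containing $p\in P$ is a one-holed torus or a four-holed sphere. Its curves correspond to slopes, with $p$ of slope $1/0$. Let $p'$ and $p''$ have slopes $0/1$ and $1/1$. The intersection numbers of the slope $r/s$ with $p,p',p''$ are a fixed multiple of $|s|,|r|,|r-s|$, and so they determine it. Each member of $P$ shares a pair of pants with at most four others. Hence $\{p'\mid p\in P\}$ is a union of five multicurves, and so is $\{p''\mid p\in P\}$. From these ten parameters we can define the maps $p\mapsto p'$ and $p\mapsto p''$. It follows that $B$ is numbered.

By Lemma~\ref{lem:standard}(\ref{st-DT}), the functions $i(c,\cdot)\colon B\to\N$ are distinct for distinct curves $c$. There are countably many of them, so they can be listed without repetition by one ternary relation on $\N$. Sending $c$ to the position of its function in this list numbers all curves.
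\end{proof}

Definitions~\ref{def:F} and \ref{def:M} make sense in any group $H$. Let $C_H$ be the quotient of $\A_H$ that identifies elements commuting with the same members of $\M_H$. Commutation induces a relation on $C_H$, and conjugation induces an action of $H$ that preserves it. Call a ternary relation on $C_H$ \emph{internal} if $\rho$ defines it from some tuple in $H$. Internal binary relations and internal sets are the projections of internal ternary relations. A sentence about $H$ can quantify over all of these. If $\Pi$ is a ternary relation and $n\in C_H$, say that $g\in H$ \emph{extends $\Pi_n$} if $g(x)=y$ whenever $(n,x,y)\in\Pi$.

\begin{definition}
\label{def:axioms}
The sentence $\Theta$ asserts the following about a group $H$.
\begin{enumerate}
\item\label{ax-stabilizer} The action on $C_H$ is faithful, and each point stabilizer has the form $\{k\mid ktk^{-1}=t^{\pm1}\}$ for some $t\in H$.
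\item\label{ax-switch} There are an internal set $N$ and internal ternary relations $\Pi,\Pi'$ such that:
\begin{enumerate}
\item there is an internal bijection $N\to C_H$, and for each $n\in N$ some element of $H$ moves $n$ and no other point of $N$;
\item for each $w\in H$, the set of points of $N$ moved by $w$ is internal;
\item for each $g\in H$ there is exactly one element $\Phi(g)\in H$ that extends $\Pi'_n$ for every $n$ such that $g$ extends $\Pi_n$;
\item for each $g\in H$ there is $s\in H$ such that $[\Phi(g),s]=1$, while $[\Phi(k),s]$ moves exactly one point of $N$ for every $k\ne g$.
\end{enumerate}
\item\label{ax-spread} For each internal set $E$, either there is an internal binary relation $R$ such that every internal subset of $E$ is a section $\{y\mid(x,y)\in R\}$, or there is an internal injection $C_H\times C_H\to E$ under which preimages of internal sets are internal.
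\item\label{ax-complex} When second-order variables range over internal binary relations, $C_H$ is isomorphic to the curve complex of a displaceable infinite-type surface, and every automorphism of $C_H$ is induced by an element of $H$.
\end{enumerate}
\end{definition}

The first half of (\ref{ax-complex}) is indeed a second-order statement. It says that the underlying set carries a copy of $(\N,+,\times)$, a code, and an isomorphism with the curve complex produced from that code, and that automorphisms displace finite sets. Binary relation variables suffice, because two functions can identify an infinite set with its square.

\begin{lemma}
\label{lem:axioms}
If $S$ is a displaceable infinite-type surface, then $\Map(S)$ satisfies $\Theta$.
\end{lemma}
\begin{proof}
Here $C_H=\CC(S)$, and all relations of arity at most three are internal by Proposition~\ref{prop:relations}. Theorem~\ref{thm:complex} gives (\ref{ax-complex}) and faithfulness, and $t=D_c$ gives the rest of (\ref{ax-stabilizer}). In (\ref{ax-spread}), the first alternative holds for finite $E$ and the second for infinite $E$.

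For (\ref{ax-switch}), take infinite multicurves $\{a_n\}$ and $\{b_n\}$ such that $a_n$ crosses $b_m$ exactly when $n=m$. The stored pairs in the preceding proof are an example. Put $N=\{a_n\}$. For a set $E$ of indices, put $t_E=\prod_{n\in E}D_{a_n}$ and $s_E=\prod_{n\in E}D_{b_n}$. Then
\[[t_E,s_{E'}]=\prod_{n\in E\cap E'}[D_{a_n},D_{b_n}].\]
The factor $D_{a_n}D_{b_n}D_{a_n}^{-1}D_{b_n}^{-1}$ fixes $a_m$ for $m\ne n$. It moves $a_n$, since otherwise $D_{a_n}$ would fix the curve $D_{b_n}^{-1}(a_n)$, which crosses $a_n$. This gives (a), and (b) is automatic.

Enumerate all curves as $c_0,c_1,\dotsc$, and reindex the pairs $(a_n,b_n)$ by the countable set of nonempty finite sequences of curves. For $g\in\Map(S)$, set
\begin{align*}
F(g)&=\{(g(c_0),\dotsc,g(c_j))\mid j\ge0\},\\
F'(g)&=\{(g(c_0),\dotsc,g(c_{j-1}),c)\mid j\ge0,\ c\ne g(c_j)\}.
\end{align*}
Then $F(g)\cap F'(g)$ is empty. For $k\ne g$, the set $F(k)\cap F'(g)$ has exactly one element, given by the first curve on which $k$ and $g$ disagree. So $\Phi(g)=t_{F(g)}$ and $s=s_{F'(g)}$ satisfy (d).

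A curve $c$ crosses only finitely many of the $a_n$, so $\Phi(g)(c)$ depends on only finitely many values of $g$. Let $(\Pi_n,\Pi'_n)$ run through the countably many pairs of finite partial maps of $\CC(S)$ such that $\Phi(g)$ extends the second whenever $g$ extends the first. Then $\Phi(g)$ is the unique element described in (c).
\end{proof}

\begin{lemma}
\label{lem:full}
Let $H$ be an uncountable Polish group satisfying (\ref{ax-stabilizer})--(\ref{ax-spread}) of Definition~\ref{def:axioms}. Then $C_H$ is countable, its point stabilizers are open, and every binary relation on it is internal.
\end{lemma}
\begin{proof}
Point stabilizers are closed by (\ref{ax-stabilizer}). For each $n\in N$, choose $u_n\in H$ moving $n$ and no other point of $N$. The open set $\{k\mid k(n)\ne n\}$ contains $u_n$ and no other $u_m$. As $H$ is second countable, $N$ is countable, and hence so is $C_H$. The stabilizers are thus closed subgroups of countable index. By the Baire category theorem they are open.

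For each $n$, the set of elements extending $\Pi_n$ is closed, and likewise for $\Pi_n'$. Since $C_H$ is countable, the graph of $\Phi\colon H\to H$ is Borel. Hence $\Phi$ is a Borel map, and its restriction to some dense $G_\delta$ set $\Omega\subset H$ is continuous \cite[Theorems~14.12 and 8.38]{Kechris}. An uncountable Polish group has no isolated points, so we can choose $g_j\to g$ in $\Omega$ with $g_j\neq g$. Let $s$ be as in (\ref{ax-switch}d) for this $g$. Then
\[w_j=[\Phi(g_j),s]\longrightarrow[\Phi(g),s]=1,\]
and each $w_j$ moves exactly one point $n_j$ of $N$.

Because stabilizers are open, no point occurs infinitely often among the $n_j$. Fix a complete compatible metric $d$ on $H$. After passing to a subsequence, we may assume that the $n_j$ are distinct and that $d(vw_j,v)<2^{-j}$ for each of the finitely many products $v=w_{j_1}\dotsm w_{j_r}$ with $r\ge0$ and $j_1<\dotsb<j_r<j$. For every $J\subset\N$, the ordered product
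\[w_J=\prod_{j\in J}w_j\]
then converges in $H$.

Let $n\in N$. If $n=n_j$ with $j\in J$, then exactly one factor of $w_J$ lies outside the stabilizer of $n$. Otherwise no factor does. This stabilizer is an open and closed subgroup, so $w_J$ moves $n$ in the first case and fixes it in the second. By (\ref{ax-switch}b), every subset of the infinite set $E=\{n_j\mid j\in\N\}$ is therefore internal.

A binary relation on $C_H$ has only countably many sections, so the first alternative of (\ref{ax-spread}) fails for $E$. Let $\iota\colon C_H\times C_H\to E$ be the injection given by the second. Any binary relation $R$ is the preimage of the internal set $\iota(R)$, and so is internal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polish}]
One direction is Lemma~\ref{lem:axioms}. Conversely, let $H$ be an uncountable Polish group satisfying $\Theta$. By Lemma~\ref{lem:full}, the second-order variables in (\ref{ax-complex}) range over all binary relations, so that axiom has its intended meaning. Thus $C_H\cong\CC(S)$ for a displaceable infinite-type surface $S$, and the action gives a surjection
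\[H\longrightarrow\Aut(\CC(S))=\Map(S).\]
It is injective by (\ref{ax-stabilizer}), and continuous because stabilizers are open. A continuous bijective homomorphism between Polish groups is a homeomorphism.
\end{proof}

\section{First-order rigidity of big mapping class groups}
\label{sec:main}

It remains to deduce the other results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be a formula of second-order arithmetic defining the codes of $\K$. Consider the following statement about $\CC^*(S)$.
\begin{quote}
There are a frame with skeleton $M$, a code satisfying $\alpha$, and a bijection from the edges of the coded blueprint to $M$ that respects adjacency and the property of ending at a marked leaf.
\end{quote}
Here the code, the bijection and all set variables of $\alpha$ are represented by subsets of $M\cong\N$. The statement is first-order by Lemma~\ref{lem:definable} and Proposition~\ref{prop:frame}.

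An infinite tree is determined by the adjacency of its edges, since its vertices other than leaves correspond to the maximal sets of pairwise adjacent edges. So the statement says that the blueprint of the skeleton of some frame describes a surface in $\K$. Frames exist, and by Lemma~\ref{lem:skeleton} each such blueprint describes $S$. Hence the statement holds exactly when $S\in\K$. Corollary~\ref{cor:interpret} translates it into a sentence $\varphi_\K$ about $G$ that depends only on $\alpha$.

Conversely, a code for $S$ produces a copy of $\CC(S)$ on $\N$ by a fixed arithmetic formula, and $\Map(S)$ is its automorphism group by Theorem~\ref{thm:complex}. Replace each quantifier in a sentence $\varphi$ by a quantifier over the permutations of $\N$ that preserve this copy. The result is a formula of second-order arithmetic that defines the codes of those $S$ for which $\Map(S)$ satisfies $\varphi$.
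\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (\ref{cor-sentence}) is Theorem~\ref{thm:main} for the homeomorphism class of $S_1$. For (\ref{cor-undecidable}), the translation above is effective, and a sentence of second-order arithmetic is true exactly when it holds in the skeleton of some frame.

For (\ref{cor-embedding}), let $\Psi\colon G_1\to G_2$ be elementary. By Corollary~\ref{cor:interpret}, it induces an elementary embedding $\psi\colon\CC^*(S_1)\to\CC^*(S_2)$ with
\begin{equation}
\label{eqn:equivariant}
\psi(g(c))=\Psi(g)(\psi(c))\tag{$*$}
\end{equation}
for all $g\in G_1$ and all curves $c$. A frame in $S_1$, with skeleton $M_1$, is sent to a frame in $S_2$, with skeleton $M_2$. For each $n\in\N$, the $n$th member of $M_1$ is defined by a formula, and so is sent to the $n$th member of $M_2$. Thus $\psi$ restricts to a bijection $M_1\to M_2$. By Lemma~\ref{lem:definable}, this bijection gives an isomorphism of blueprints.

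Let $Y_1\subset S_1$ and $Y_2\subset S_2$ be the subsurfaces given by corresponding large finite subtrees, and let $m\in M_1$ be interior to $Y_1$. A curve belongs to $\CC(Y_1)$ exactly when it is distinct and disjoint from each boundary curve of $Y_1$ and is separated from $m$ by none of them. Hence $\psi$ embeds $\CC(Y_1)$ in $\CC(Y_2)$. Shackleton \cite[Theorem~1]{Shackleton} proved that a simplicial embedding between the curve complexes of homeomorphic finite-type surfaces of complexity at least four is induced by a homeomorphism. So this embedding is onto. The subsurfaces $Y_2$ exhaust $S_2$, and therefore $\psi\colon\CC(S_1)\to\CC(S_2)$ is an isomorphism. By Theorem~\ref{thm:complex} it is induced by a homeomorphism $h$, and \eqref{eqn:equivariant} gives $\Psi(g)=hgh^{-1}$.

For (\ref{cor-independent}) we follow \cite{Ajtai}. If $V=L$, the subsets of $\N$ have a well-ordering that is definable without parameters in second-order arithmetic \cite[Chapter~25]{Jech}. For each $n$, the class of surfaces whose least code contains $n$ is then definable. By Theorem~\ref{thm:main}, if $G_1$ and $G_2$ are elementarily equivalent, then $S_1$ and $S_2$ have the same least code.

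For the other direction, Camerlo and Gao \cite{CG} proved that homeomorphism of closed subsets of the Cantor set is Borel complete. In particular, there is a Borel family $(K_x)_{x\in\{0,1\}^\N}$ of nonempty closed sets such that $K_x$ and $K_y$ are homeomorphic exactly when $x$ and $y$ differ in finitely many places. Subdivide each edge of the tree of $K_x$, and attach marked leaves until every unmarked vertex has degree three. This gives a Borel choice of code for a surface $S_x$ whose end space is $K_x$ and whose ends are all accumulated by genus. By the classification of surfaces \cite{Richards}, $S_x$ and $S_y$ are homeomorphic exactly when $x$ and $y$ differ in finitely many places. This $\Pi^1_2$ statement persists in forcing extensions, by Shoenfield's absoluteness theorem.

Let $x$ be a Cohen real. Changing finitely many of its digits gives another Cohen real, with the same generic extension and a homeomorphic surface. So for any sentence $\varphi$, no two forcing conditions decide the statement `$\Map(S_x)$ satisfies $\varphi$' differently, and the empty condition decides it. The sequence $y$ obtained by changing every digit of $x$ is also a Cohen real with the same extension. In that extension $\Map(S_x)$ and $\Map(S_y)$ are therefore elementarily equivalent, although $S_x$ and $S_y$ are not homeomorphic.
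\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polish}]
Take the conjunction of $\Theta$ and $\varphi_\K$, where $\K$ is the homeomorphism class of $S$. It holds in $\Map(S)$. By Theorem~\ref{thm:polish}, an uncountable Polish model is topologically isomorphic to some $\Map(S')$ with $S'$ of infinite type. By Theorem~\ref{thm:main}, $S'$ is homeomorphic to $S$.
\end{proof}

\begin{thebibliography}{HKNR}

\bibitem[Ajt]{Ajtai} M.~Ajtai, \emph{Isomorphism and higher order equivalence}, Ann. Math. Logic \textbf{16} (1979), 181--203.

\bibitem[ALM]{ALM} J.~Aramayona, C.~J. Leininger and A.~McLeay, \emph{Big mapping class groups and the co-Hopfian property}, arXiv:2101.07188.

\bibitem[AV]{AV} J.~Aramayona and N.~G. Vlamis, \emph{Big mapping class groups: an overview}, In the tradition of Thurston, Springer, 2020, 459--496.

\bibitem[AvLM]{AvLM} N.~Avni, A.~Lubotzky and C.~Meiri, \emph{First order rigidity of non-uniform higher rank arithmetic groups}, Invent. Math. \textbf{217} (2019), 219--240.

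\bibitem[BDR]{BDR} J.~Bavard, S.~Dowdall and K.~Rafi, \emph{Isomorphisms between big mapping class groups}, Int. Math. Res. Not. IMRN (2020), no.~10, 3084--3099.

\bibitem[CG]{CG} R.~Camerlo and S.~Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 491--518.

\bibitem[DKN]{DKN} V.~Disarlo, T.~Koberda and J.~de la Nuez Gonz\'alez, \emph{The model theory of the curve graph}, preprint, 2020.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[GILV]{GILV} T.~Ghaswala, S.~Iyer, R.~A. Lyman and N.~G. Vlamis, \emph{Mapping class groups have a unique Polish group structure}, arXiv:2608.27218.

\bibitem[HKNR]{HKNR} J.~E. Hanson, T.~Koberda, J.~de la Nuez Gonz\'alez and C.~Rosendal, \emph{Set theory, logic, and homeomorphism groups of manifolds}, preprint.

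\bibitem[HMV1]{HMV1} J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{Isomorphisms between curve graphs of infinite-type surfaces are geometric}, Rocky Mountain J. Math. \textbf{48} (2018), 1887--1904.

\bibitem[HMV2]{HMV2} J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. \textbf{68} (2019), 743--753.

\bibitem[Iva1]{Iv92} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[Iva2]{Iv97} N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

\bibitem[Jec]{Jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[Kec]{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

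\bibitem[KM]{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra \textbf{302} (2006), 451--552.

\bibitem[Khe]{Khelif} A.~Khelif, \emph{Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 59--61.

\bibitem[KKN]{KKN} S.-h.~Kim, T.~Koberda and J.~de la Nuez Gonz\'alez, \emph{First order rigidity of homeomorphism groups of manifolds}, Commun. Am. Math. Soc. \textbf{5} (2025).

\bibitem[MR]{MR} K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023), 2237--2296.

\bibitem[McK]{McKenzie} R.~McKenzie, \emph{On elementary types of symmetric groups}, Algebra Universalis \textbf{1} (1971), 13--20.

\bibitem[NST]{NST} A.~Nies, D.~Segal and K.~Tent, \emph{Finite axiomatizability for profinite groups}, Proc. Lond. Math. Soc. \textbf{123} (2021), 597--635.

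\bibitem[PH]{PH} R.~C. Penner and J.~L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton University Press, 1992.

\bibitem[Ric]{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem[Sel]{Sela} Z.~Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. \textbf{16} (2006), 707--730.

\bibitem[Sha]{Shackleton} K.~J. Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. \textbf{230} (2007), 217--232.

\bibitem[She]{Shelah} S.~Shelah, \emph{First order theory of permutation groups}, Israel J. Math. \textbf{14} (1973), 149--162.

\end{thebibliography}

\end{document}
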